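\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\fin}{\hfill\ensuremath{\oslash}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfi}{\mathfrak i}
\newcommand{\mfj}{\mathfrak j}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\mfn}{\mathfrak n}
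\newcommand{\mfs}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GSat}{\mathrm{GSat}}

\begin{document}

\title[Parabolic models of $K(E_{10})$]{Parabolic models of $K(E_{10})$ and of subalgebras\\ defined by generalized Satake diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mfg$ be a symmetrizable Kac--Moody algebra and $\mfk$ the fixed-point subalgebra of its Chevalley involution.
In untwisted affine type A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai embedded $\mfk$ in an extension of a finite-dimensional Lie algebra by a pronilpotent one, and they left the indefinite case open.
We construct such an embedding in every symmetrizable type.
For $K(E_{10})$ we find that the common kernel of the Dirac spinor and the gravitino is residually nilpotent, that the gravitino is the top of a faithful tower of finite-dimensional indecomposable modules, and that every integrable highest weight module of $E_{10}$ embeds in an inverse limit of finite-dimensional $\mfk$-modules.
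The embedding theorem extends to simply laced generalized Satake diagrams without arrows between unfilled nodes.
It fails for a non-symmetrizable matrix of rank three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mfg$ be a split real symmetrizable Kac--Moody algebra with Chevalley involution $\om$.
Its \emph{maximal compact subalgebra} $\mfk=\mfg^\om$ is generated by the elements $b_i=f_i-e_i$, subject to relations found by S.~Berman \cite{Be89}.
In type $E_{10}$ it is denoted $K(E_{10})$ and is expected to govern the fermions of eleven-dimensional supergravity.
Unlike $E_{10}$ itself, it has nontrivial finite-dimensional representations: the Dirac spinor of dimension $32$, the gravitino of dimension $320$ \cite{BHP06,DKN06}, and two of higher spin \cite{KN13}.
Their analogues for other diagrams are studied in \cite{HKL15,LK25}.

In untwisted affine type there is a systematic theory, due to A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai \cite[Thms.~A and B]{KKLN22}.
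They expand loops at a fixed point of $t\mapsto t^{-1}$ and so embed $\mfk$ in a Lie algebra of power series, the \emph{parabolic model}.
The order of vanishing defines a chain of ideals
\begin{equation}\label{parabolic}
\mfk=\mfi_0\supseteq\mfi_1\supseteq\cdots,\qquad \dim\mfk/\mfi_n<\infty,\qquad [\mfi_m,\mfi_n]\subseteq\mfi_{m+n},\qquad \bigcap_n\mfi_n=0 .
\end{equation}
We call such a chain a \emph{parabolic filtration}.
It embeds $\mfk$ densely in $\varprojlim\mfk/\mfi_n$, an extension of $\mfk/\mfi_1$ by a pronilpotent ideal.
The introduction of \cite{KKLN22} poses the problem of extending this theory to indefinite type, where there is no loop parameter in which to expand.

In this paper we construct a parabolic filtration in every symmetrizable type, see Theorem \ref{thrm:split}.
The $n$-th truncation is faithful on all roots of height at most $n$.
This implies residual finite dimensionality, which is also asked about in \cite{KKLN22}, but \eqref{parabolic} demands much more: all the approximating quotients must be nilpotent extensions of one fixed finite-dimensional Lie algebra.

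Our starting point is an idea of V.~Regelskis and B.~Vlaar \cite{RV20}.
They define $\mfk$ by generators $f_i+\ga_i\theta(f_i)$ without requiring it to be a fixed-point subalgebra.
They show that its basic structure, and its quantization as a coideal, survive as long as the Serre relations for these generators have suitable lower order terms.
We apply this principle to the coideal property itself.
The standard cobracket induces a cocycle $\mfk\to\mfk\ot(\mfg/\mfk)$ with $b_i\mapsto b_i\ot h_i$.
The Serre relations involve only a small part of $\mfg/\mfk$, and we show that the same formula defines a cocycle $\delta:\mfk\to\mfk\ot N$ for a \emph{finite-dimensional} module $N$.
This cocycle replaces differentiation with respect to the loop parameter.
On leading terms one of its components is the action of the $e_j$, so that no nonzero element vanishes to infinite order.

The method also applies to the subalgebras attached in \cite{RV20,RV22} to generalized Satake diagrams, see Theorem \ref{thrm:GSat}.
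This covers all such diagrams of types $E_{10}$ and $E_{11}$.
Symmetrizability, on the other hand, cannot be dropped, see Example \ref{ex:nonsym}.

\subsection{Consequences for the representation theory of $\mfk$}

It has been suggested that the gravitino should be the first component of a faithful infinite-dimensional representation of $K(E_{10})$, see \cite[footnote 5]{HJKP09} and the references there.
Theorem \ref{thrm:tower} provides such a representation.
It is an inverse limit of finite-dimensional modules, each having the gravitino as its only simple quotient.
In particular Weyl's theorem on complete reducibility fails for $K(E_{10})$, in contrast with the semisimplicity results of \cite{LK25} for the known modules.

B.~K\"onig \cite{Ko24} filtered the basic module of a simply laced affine algebra by $\mfk$-submodules of finite codimension.
In Theorem \ref{thrm:hw} we do this for all integrable highest weight modules in all symmetrizable types.

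Our results are algebraic, and we do not identify the higher components of the tower with spatial gradients of the gravitino.
Also, the affine model is graded, whereas ours is only shown to be filtered.

The simply laced covers used below come from \cite{HKL15}.
The iteration in Proposition \ref{prop:criterion} resembles the use of virtual endomorphisms for self-similar Lie algebras, see \cite{FKS19}.

\subsection{Outline}

Section \ref{sec:k} contains the definition and a presentation of $\mfk$.
In Section \ref{sec:parabolic} we derive parabolic filtrations from cocycles and prove the main results, Theorems \ref{thrm:split} and \ref{thrm:GSat}.
Section \ref{sec:reps} treats representations.
Three computations with Serre relations are deferred to Appendix \ref{appendix}.
Definitions, examples and remarks are closed by $\oslash$.

\section{Kac--Moody algebras and the subalgebra $\mfk$}\label{sec:k}

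Let $\K$ be $\R$ or $\C$.
Let $I$ be a finite set and $A=(a_{ij})_{i,j\in I}$ a generalized Cartan matrix with $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$.
We call $A$ \emph{simply laced} if $a_{ij}\in\{0,-1\}$ for $i\ne j$.
Let $\mfg=\mfn^-\oplus\mfh\oplus\mfn^+$ be the Lie algebra over $\K$ with generators $e_i,f_i,h_i$ and relations
\begin{gather*}
[h_i,h_j]=0,\qquad [h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,\qquad [e_i,f_j]=\delta_{ij}h_i,\\
\ad(e_i)^{1-a_{ij}}(e_j)=\ad(f_i)^{1-a_{ij}}(f_j)=0\qquad (i\ne j).
\end{gather*}
By \cite[Thm.~9.11]{Ka90} this is the derived Kac--Moody algebra, and the Serre relations present $\mfn^\pm$.
It is graded by the root lattice $Q$.
We need three facts from \cite[Ch.~1]{Ka90}.
\begin{itemize}
\item[(K1)] A $Q$-graded ideal meeting $\mfh$ trivially is zero.
\item[(K2)] An element of $\mfn^-$ commuting with all $e_i$, or of $\mfn^+$ commuting with all $f_i$, is zero.
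\item[(K3)] If $A$ is indecomposable, every proper $Q$-graded ideal is central.
\end{itemize}
A vector of weight $-\sum k_i\al_i$ has \emph{depth} $\sum k_i$.
The \emph{leading term} of a nonzero element is its nonzero component of greatest depth.

\subsection{Generalized Satake diagrams}

For $X\subseteq I$ of finite type let $\mfg_X$, $\mfh_X$, $\mfn_X^+$, $Q_X$ be the associated subalgebras and sublattice, $w_X$ the longest element of the Weyl group and $\rho^\vee_X$ the dual Weyl vector.
The involution $\om$ swaps $e_i$ and $-f_i$.

\begin{defn}
Let $A$ be simply laced.
The set $\GSat_0(A)$ consists of the pairs $(X,\tau)$, with $X$ of finite type and $\tau$ a diagram automorphism, such that $\al_{\tau(j)}=-w_X(\al_j)$ for $j\in X$ and
\begin{equation}\label{GSat}
\tau(i)=i\quad\text{and}\quad w_X(\al_i)-\al_i\text{ is not a simple root}\qquad\text{for all }i\notin X .
\end{equation}
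These are the generalized Satake diagrams of \cite{RV20} without arrows between unfilled nodes.\fin
\end{defn}

If $A$ is not simply laced we only consider $(X,\tau)=(\emptyset,\id)$.
Put $\theta=\Ad(w_X)\tau\om$.
Then $\theta$ fixes $\mfg_X$ pointwise and $\theta^2(f_i)=\zeta_if_i$ with $\zeta_i=(-1)^{\al_i(2\rho_X^\vee)}$, see \cite{RV20,RV22}.
The diagram is a Satake diagram if all $\zeta_i$ equal $1$.

\begin{defn}
For $\ga\in\K^{I\setminus X}$ let $\mfk=\mfk_\ga(X,\tau)$ be the subalgebra generated by $\mfg_X$ and the elements $b_i=f_i+\ga_i\theta(f_i)$, $i\notin X$.
Put $b_j=f_j$ for $j\in X$.
Let $\mfk_{\le n}$ consist of the elements of $\mfk$ with no component of depth greater than $n$.\fin
\end{defn}

The $\ga_i$ may vanish.
If $X=\emptyset$ then $b_i=f_i-\ga_ie_i$, so that $\mfk=\mfg^\om$ for $\ga=(1,\dots,1)$ and $\mfk=\mfn^-$ for $\ga=0$.
For $A$ simply laced we have
\begin{equation}\label{rel1}
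[e_j,b_i]=0,\qquad [h_j,b_i]=-a_{ji}b_i\qquad (j\in X,\ i\notin X)
\end{equation}
and, by Lemma \ref{lem:Serre}, for all $i\neq j$,
\begin{equation}\label{rel2}
\ad(b_i)^{1-a_{ij}}(b_j)=
\begin{cases}
-\ga_ib_j&\text{if }a_{ij}=-1,\ w_X(\al_i)=\al_i,\\
(1+\zeta_i)\ga_i\,[\theta(f_i),[f_i,f_j]]\in\mfn_X^+&\text{if }a_{ij}=-1,\ i\notin X,\ j\in X,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The next proof is the leading term argument of \cite[Thm.~3.1]{RV20}.

\begin{prop}\label{prop:pres}
Let $A$ be simply laced.
Then $\mfk$ is presented by the Lie algebra $\mfg_X$, the generators $b_i$ $(i\notin X)$ and the relations \eqref{rel1} and \eqref{rel2}.
For $n\ge0$ the space $\mfk_{\le n}$ is spanned by $\mfh_X+\mfn_X^+$ and the brackets of at most $n$ of the $b_i$, $i\in I$.
\end{prop}

\begin{proof}
In the Lie algebra with this presentation let $F_n$ be the span just described.
By \eqref{rel1} we have $[F_m,F_n]\subseteq F_{m+n}$, so the $F_n$ exhaust it.
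The graded Lie algebra $\bigoplus_{n\ge1}F_n/F_{n-1}$ is generated by the classes of the $b_i$, and by \eqref{rel2} it is a quotient of $\mfn^-$.
Mapping $F_n$ to $\mfk_{\le n}$ and taking the component of depth $n$ gives a homomorphism back to $\mfn^-$.
The composite fixes each $f_i$, so both maps are isomorphisms.
Thus an element of $F_n\setminus F_{n-1}$ with $n\ge1$ has an image in $\mfg$ with leading term of depth $n$.
As $F_0$ embeds in $\mfg$, both statements follow.
\end{proof}

\subsection{Simply laced covers}

\begin{lemma}[cf.~\cite{HKL15}]\label{lem:cover}
There is a simply laced matrix $A'$ with index set $\bigsqcup_{i\in I}I_i$ such that $x_i\mapsto\sum_{k\in I_i}x_k$, for $x\in\{e,f,h\}$, embeds $\mfg$ in $\mfg(A')$.
The embedding preserves depth and maps $\mfk_\ga(\emptyset,\id)$ into $\mfk_{\ga'}(\emptyset,\id)$, where $\ga'_k=\ga_i$ for $k\in I_i$.
\end{lemma}

\begin{proof}
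Let $M$ be a large common multiple of the $d_i$ and let $I_i$ be a copy of $\{0,\dots,M/d_i-1\}$.
For each pair of distinct indices, taken in one order $(i,j)$, join $k\in I_j$ to the residues of $k|a_{ij}|,\dots,(k+1)|a_{ij}|-1$ in $I_i$.
Each node of $I_j$ then has $|a_{ij}|$ neighbours in $I_i$, and each node of $I_i$ has $|a_{ji}|$ neighbours in $I_j$.
Hence the sums satisfy the first four families of relations.
They form $\mathfrak{sl}_2$-triples acting locally finitely, which gives the Serre relations.
Injectivity follows from (K1).
\end{proof}

\begin{lemma}\label{lem:ideals}
If $A$ is indecomposable and not of finite type, then $\mfk$ has no nonzero finite-dimensional ideal.
\end{lemma}

\begin{proof}
In such an ideal choose an element whose leading term $y$ has maximal depth.
Then $[f_i,y]=0$ for all $i$.
By Proposition \ref{prop:pres} and Lemma \ref{lem:cover}, $y$ lies in $\mfn_X^+$, $\mfh_X$ or $\mfn^-$.
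The first case is excluded by (K2), and the second because $\mfg_X$ is semisimple.
In the third case a weight component of $y$ generates a noncentral graded ideal of $\mfg$ whose depths are bounded above.
By (K3) this forces $\dim\mfg<\infty$.
\end{proof}

\section{Parabolic filtrations}\label{sec:parabolic}

A parabolic filtration of a Lie algebra restricts to one of any subalgebra.
Recall that a \emph{cocycle} with values in a module is a linear map satisfying $\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x)$.

\subsection{The filtration defined by a cocycle}

\begin{prop}\label{prop:criterion}
Let $\mfl$ be a Lie algebra which is the union of subspaces $\mfl_{\le1}\subseteq\mfl_{\le2}\subseteq\cdots$.
Let $N$ be a finite-dimensional $\mfl$-module, $\delta:\mfl\to\mfl\ot N$ a cocycle and $\mfi_1$ an ideal of finite codimension annihilating $N$.
Let $\pi:N\to N'$ be a linear map and put $\partial=(\id\ot\pi)\delta$.
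Assume that
\begin{enumerate}
\item $\mfi_1\cap\mfl_{\le1}=0$;
\item $\partial(\mfl_{\le n})\subseteq\mfl_{\le n-1}\ot N'$ and $\mfl_{\le n}\cap\ker\partial\subseteq\mfl_{\le n-1}$ for all $n\ge2$.
\end{enumerate}
Put $\mfi_0=\mfl$ and $\mfi_{n+1}=\{x\in\mfi_n\mid\delta(x)\in\mfi_n\ot N\}$ for $n\ge1$.
Then $(\mfi_n)$ is a parabolic filtration, $\mfi_n\cap\mfl_{\le n}=0$ for $n\geq 1$, and the module $\mfi_n/\mfi_{n+1}$ embeds in $(\mfl/\mfi_1)\ot N^{\ot n}$.
\end{prop}

\begin{proof}
By definition $\delta(\mfi_n)\subseteq\mfi_{n-1}\ot N$ for $n\ge1$.
Suppose that $\mfi_0,\dots,\mfi_n$ are ideals of finite codimension, where $n\ge 1$.
For $x\in\mfi_n$ and $y\in\mfl$ we have $x\cdot\delta(y)\in\mfi_n\ot N$, since $x$ annihilates $N$.
So $\delta$ induces a module homomorphism $\mfi_n\to(\mfi_{n-1}/\mfi_n)\ot N$ with kernel $\mfi_{n+1}$.
By induction all $\mfi_n$ are ideals of finite codimension and the last statement holds.

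We prove $[\mfi_m,\mfi_n]\subseteq\mfi_{m+n}$ by induction on $m+n$, and may assume $m,n\ge1$.
For $x\in\mfi_m$ and $y\in\mfi_n$ the induction hypothesis gives $[x,y]\in\mfi_{m+n-1}$ and
\[
\delta[x,y]\in\big([\mfi_m,\mfi_{n-1}]+[\mfi_n,\mfi_{m-1}]\big)\ot N\subseteq\mfi_{m+n-1}\ot N .
\]
Hence $[x,y]\in\mfi_{m+n}$.

Finally let $n\ge2$, suppose $\mfi_{n-1}\cap\mfl_{\le n-1}=0$ and take $x\in\mfi_n\cap\mfl_{\le n}$.
Then $\partial(x)$ lies in $(\mfi_{n-1}\cap\mfl_{\le n-1})\ot N'=0$.
By (ii) we have $x\in\mfl_{\le n-1}$, so $x=0$.
Starting from (i) we obtain $\mfi_n\cap\mfl_{\le n}=0$ for all $n$, and therefore $\bigcap_n\mfi_n=0$.
\end{proof}

\subsection{The case $X=\emptyset$}\label{sec:split}

Let $X=\emptyset$ and assume first that $A$ is simply laced.
Choose a finite-dimensional space $H\supseteq\K\ot Q$ with a nondegenerate symmetric form such that $(\al_i|\al_j)=a_{ij}$.
If $A$ is invertible take $H=\K\ot Q$.
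Let $s_i(v)=v-(\al_i|v)\al_i$.
Let $C$ be the associative algebra with generators $c_i$ $(i\in I)$ and relations
\[
c_i^2=-\ga_i,\qquad c_ic_j=(-1)^{a_{ij}}c_jc_i\quad(i\ne j).
\]
Ordered products of distinct generators form a basis.
Let $C_m$ be the span of those of length $m$.
By Lemma \ref{lem:spin} there are Lie algebra homomorphisms
\begin{equation}\label{spin}
\rho:\mfk\to C,\quad b_i\mapsto\tfrac12c_i,\qquad\qquad \rho':\mfk\to\End(H)\ot C,\quad b_i\mapsto(s_i-\tfrac12)\ot c_i .
\end{equation}
For $\ga=(1,\dots,1)$ they give the known representations of spin $\frac12$ and $\frac32$, see \cite{KN13,LK25}.

\begin{defn}
Let $N=H\ot C$ with the $\mfk$-action $x\cdot w=\rho'(x)w-w\rho(x)$.
Put $N_m=H\ot C_m$, identify $H$ with $N_0$ and write $p_i=\al_i\ot c_i$.\fin
\end{defn}

Directly from the definition,
\begin{equation}\label{N:rank1}
b_i\cdot v=-(\al_i|v)\,p_i\quad(v\in H),\qquad b_i\cdot p_i=2\ga_i\al_i .
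\end{equation}
By Lemma \ref{lem:cocycle} there is a unique cocycle
\begin{equation}\label{delta}
\delta:\mfk\to\mfk\ot N,\qquad \delta(b_i)=b_i\ot\al_i .
\end{equation}
Denote by $\delta_m$ its component in $\mfk\ot N_m$.

\begin{lemma}\label{lem:leading}
Let $n\ge2$ and let $y$ be the component of depth $n$ of $x\in\mfk_{\le n}$.
Then $\delta_1(x)\in\mfk_{\le n-1}\ot N_1$, and its component of depth $n-1$ is $E(y):=\sum_j[e_j,y]\ot p_j$.
\end{lemma}

\begin{proof}
Grade $\mfg\ot N$ by the sum of the depth and the degree in $N$.
Each $b_i$ acts as the sum of an operator of degree $1$, which is its value at $\ga=0$, and an operator of degree $-1$.
By the cocycle identity, $\delta$ maps a bracket of $n$ generators to an element of degree at most $n$ whose component of degree $n$ is its value at $\ga=0$.
By Proposition \ref{prop:pres} it remains to show $\delta_1(y)=E(y)$ when $\ga=0$ and $y$ has depth at least $2$.

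So let $\ga=0$ and let $y\in\mfn^-$ have weight $-\beta$.
Then
\[
\delta[f_i,y]=f_i\cdot\delta(y)+[f_i,y]\ot\al_i-f_i\ot(y\cdot\al_i),
\]
where $y\cdot\al_i\in N_m$ if $y$ has depth $m$.
By induction $\delta_0(y)=y\ot\beta$.
If $y$ has depth at least $2$, then \eqref{N:rank1} gives
\[
\delta_1[f_i,y]=(\ad(f_i)\ot\id)\,\delta_1(y)-(\al_i|\beta)\,y\ot p_i .
\]
The map $E$ satisfies the same recursion, because $[h_i,y]=-(\al_i|\beta)y$.
In depth $2$ we find $\delta_1[f_i,f_k]=a_{ik}(f_i\ot p_k-f_k\ot p_i)=E([f_i,f_k])$.
\end{proof}

\begin{thrm}\label{thrm:split}
Let $A$ be symmetrizable and $\ga\in\K^I$.
Then $\mfk=\mfk_\ga(\emptyset,\id)$ has a parabolic filtration with $\mfi_n\cap\mfk_{\le n}=0$ for all $n$.
If $A$ is simply laced one can take $\mfi_1=\ker\rho\cap\ker\rho'$, and $\mfi_n/\mfi_{n+1}$ embeds in $(\mfk/\mfi_1)\ot N^{\ot n}$.
\end{thrm}

\begin{proof}
By Lemma \ref{lem:cover} we may assume that $A$ is simply laced.
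Apply Proposition \ref{prop:criterion} with $\pi$ the projection onto $N_1$.
The element $\sum t_ib_i$ maps $v\in H$ to $-\sum t_i(\al_i|v)p_i$, so it annihilates $N$ only if it is zero.
This is condition (i).
The $p_j$ are linearly independent, so condition (ii) follows from Lemma \ref{lem:leading} and (K2).
\end{proof}

\begin{exam}\label{ex:E10}
Let $\mfk=K(E_{10})$.
Then $C$ is the endomorphism algebra of the Dirac spinor $S$, the gravitino is $H\ot S$, and $N=(H\ot S)\ot S^*$.
The images of $\mfk$ in these two representations are semisimple \cite{HKL15,LK25}, hence so is $\mfs=\mfk/\mfi_1\subset\mathfrak{gl}_{32}\oplus\mathfrak{gl}_{320}$.
Lifting a Levi subalgebra successively through the quotients $\mfk/\mfi_n$, we obtain a dense embedding
\[
K(E_{10})\hookrightarrow\mfs\ltimes\varprojlim\mfi_1/\mfi_n .
\]
The second factor is pronilpotent and its $n$-th layer is a submodule of $\mfs\ot N^{\ot n}$.\fin
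\end{exam}

\begin{exam}\label{ex:nonsym}
Take the non-symmetrizable matrix with $I=\{1,2,3\}$, $a_{21}=-3$ and all other off-diagonal entries equal to $-1$.
Let $\mfk$ be generated by the $b_i=f_i-e_i$ in the real Kac--Moody algebra, and let $B$ be the trace form of a finite-dimensional representation of $\mfk$.
If $a_{ij}=-1$ then $\ad(b_i)^2(b_j)=-b_j$, and hence $B([b_i,b_j],[b_i,b_j])=B(b_j,b_j)$.
Therefore $B(b_1,b_1)=B(b_3,b_3)=B(b_2,b_2)$.

The elements $b_1,b_2$ generate the compact algebra $\mathfrak{so}_4$ inside $G_2$.
There $b_1=u+u'$, where $u$ and $u'$ are nonzero eigenvectors of $\ad(b_2)^2$ with eigenvalues $-1$ and $-9$.
They are orthogonal for $B$, so
\[
B(b_1,b_1)=B(u,u)+B(u',u'),\qquad B(b_2,b_2)=B([b_2,b_1],[b_2,b_1])=B(u,u)+9B(u',u').
\]
Thus $B(u',u')=0$, and by compactness $u'$ acts as zero.
By Ado's theorem $u'$ lies in every ideal of finite codimension, so $\mfk$ has no parabolic filtration.\fin
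\end{exam}

\subsection{The case of arbitrary $X$}

Let $\K=\C$, let $A$ be simply laced and let $(X,\tau)\in\GSat_0(A)$.
We obtain a substitute for $N$ from the vertex algebra $V_\Lambda$ of a nondegenerate even lattice $\Lambda\supseteq Q$.
We use the following known facts.
\begin{itemize}
\item[(V1)] The vertex algebra $V_\Lambda$ is simple.
Its subspace of conformal weight $1$ and lattice weight $\beta$ is finite-dimensional, and zero if $(\beta|\beta)>2$.
The zero modes of suitable multiples of $e^{\pm\al_i}$ and of $\al_it^{-1}$ define an integrable action of $\mfg$ by derivations, which is faithful by (K1).
For $J\subseteq I$ of finite type, $v\mapsto v_{(0)}$ is an isomorphism of $(\mfg_J+\mfh)$-modules from the span of the $\al_it^{-1}$ $(i\in I)$ and the $e^\al$ ($\al$ a root of $\mfg_J$) onto $\mfg_J+\mfh$.
Isometries of $\Lambda$ and $Q$ lift to automorphisms of $V_\Lambda$ and $V_Q$, uniquely up to a character of the lattice.
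See \cite{Bo86} and \cite[Ch.~5]{Ka98}.
\item[(V2)] An isometry of $\Lambda$ of finite order, with fixed sublattice $\Lambda_0$, has a lift $\sigma$ of finite order fixing $e^\al$ for all $\al\in\Lambda_0$.
There is a nonzero $\sigma$-twisted $V_\Lambda$-module $M=F\ot\Omega$.
Here $F$ is a twisted Fock space, and $\Omega$ is a sum of finite-dimensional weight spaces $\Omega_\mu$ with $\mu$ in the dual lattice of $\Lambda_0$.
On $\Omega_\mu$ the operator $L_0$ equals $(\mu|\mu)/2$ up to a fixed additive constant.
See \cite{Le85} and \cite[Sec.~4]{BK04}.
\end{itemize}

\begin{lemma}\label{lem:vertex}
Let $(X,\tau)$ be a Satake diagram.
There are a $Q$-graded integrable $\mfg$-module $\wt\mfg$ and a graded surjection of modules $z:\wt\mfg\to\mfg$ with the following properties.
\begin{enumerate}
\item Over each $\mfg_J+\mfh$ with $J$ of finite type, $z$ has a $(\mfg_J+\mfh)$-equivariant section $x\mapsto\wt x$, and these sections agree on intersections.
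\item The maps $\tau$ and $\om$ act on $\wt\mfg$ compatibly with the module structure, with $z$ and with the sections, and $\theta=\Ad(w_X)\tau\om$ is an involution of $\wt\mfg$.
\item The weight spaces of $\wt\mfg$ belonging to one coset of $Q_X$ have finite-dimensional sum.
\item The $\mfg^\theta$-submodules of finite codimension in $\wt\mfg$ have zero intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q$ the map $\theta=-w_X\tau$ fixes $Q_X$ and induces $-1$ on $Q/Q_X$.
Embed $Q/Q_X$ as an isotropic sublattice in a sum $P$ of hyperbolic planes and put $\Lambda=(Q/\operatorname{rad}Q)\oplus P$.
The diagonal map $Q\to\Lambda$ is an isometric embedding.
Letting $\theta$ act by $-1$ on $P$ extends it to $\Lambda$, with positive definite fixed space $\R Q_X$.

Let $\wt\mfg\subseteq V_Q$ be the submodule generated by the $\al_it^{-1}$ and put $z(v)=v_{(0)}$.
Then (i) and (iii) follow from (V1), since $Q_X$ is positive definite.
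Normalize the lifts of $\tau$ and $\om$ to $V_Q$ by $\wt e_i\mapsto\wt e_{\tau(i)}$ and $\wt e_i\mapsto-\wt f_i$.
The map $\theta^2$ lifts the identity and fixes all $\wt e_i$, so it is the identity.
This gives (ii).

Take $\sigma$ and $M$ from (V2).
On $V_Q$ the lifts $\sigma$ and $\theta$ differ by a character trivial on $Q_X$.
Conjugation by such a character multiplies $\sigma$ by its square, and characters of $Q$ extend to $\Lambda$.
So we may assume $\sigma=\theta$ on $V_Q$.
By positive definiteness the eigenspaces $M_a$ of $L_0$ are finite-dimensional.

Any $x\in\mfg^\theta$ equals $z(u)$ for some $\theta$-fixed $u\in\wt\mfg$.
The zero mode of $u$ on $M$ preserves each $M_a$, and the twisted commutator formula gives
\[
[u^M_{(0)},v^M_{(k)}]=(x\cdot v)^M_{(k)}\qquad(v\in\wt\mfg).
\]
Hence the kernel of $\wt\mfg\to\Hom(M_a,M_{a-k})$, $v\mapsto v^M_{(k)}$, is a $\mfg^\theta$-submodule of finite codimension.
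The vectors of $V_\Lambda$ all of whose modes vanish on $M$ form a proper ideal, which is zero by (V1).
This proves (iv).
\end{proof}

\begin{thrm}\label{thrm:GSat}
Let $A$ be simply laced, $(X,\tau)\in\GSat_0(A)$ and $\ga\in\C^{I\setminus X}$.
Then $\mfk_\ga(X,\tau)$ has a parabolic filtration.
\end{thrm}

\begin{proof}
\emph{Step 1: reduction to a Satake diagram.}
If $\zeta_i=-1$ then $\ga_i$ does not occur in \eqref{rel2}.
By Proposition \ref{prop:pres} we may replace it by $0$, as in \cite[Prop.~3.3 (iv)]{RV20}.
For each such $i$ add to $X$ a new $\tau$-fixed node joined only to $i$.
This changes $\zeta_i$ to $1$ and leaves every old generator $b_j$ unchanged, so it enlarges $\mfk$.
We may therefore assume that $(X,\tau)$ is a Satake diagram.
Conjugating by a character of $Q/Q_X$, we may also assume $\ga_i\in\{0,1\}$.
Put $D=\{i\notin X\mid\ga_i=0\}$.

\emph{Step 2: a lift of the cobracket.}
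For $J$ of finite type let $r_J=\sum_\al(e_\al\ot\wt f_\al-f_\al\ot\wt e_\al)$, where $\al$ runs over the positive roots of $\mfg_J$ and $e_\al,f_\al$ are dual root vectors.
The assignments
\[
\Delta(e_i)=e_i\ot\wt h_i-h_i\ot\wt e_i,\qquad\Delta(f_i)=f_i\ot\wt h_i-h_i\ot\wt f_i,\qquad\Delta(h_i)=0
\]
agree for $i\in J$ with the coboundary $x\mapsto x\cdot r_J$, see \cite{Dr87}.
Each defining relation of $\mfg$ involves at most two indices, and these form a subset of finite type.
Hence $\Delta$ extends to a cocycle $\mfg\to\mfg\ot\wt\mfg$, and $(\id\ot z)\Delta$ is the standard cobracket.

The cocycle $\Delta_X(x)=\Delta(x)-x\cdot r_X$ vanishes on $\mfg_X+\mfh$, so it commutes with $\Ad(w_X)$.
On generators one sees that it commutes with $\tau$ and anticommutes with $\om$.
Thus $\Delta_X\theta=-(\theta\ot\theta)\Delta_X$.
The restriction $\delta$ of $(\id\ot(1-\theta))\Delta_X$ to $\mfg^\theta$ is a cocycle, and
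\begin{equation}\label{delta:X}
\delta(y+\theta y)=\big((1+\theta)\ot(1-\theta)\big)\Delta_X(y)\ \in\ \mfg^\theta\ot\wt\mfg\qquad(y\in\mfg).
\end{equation}

For $n\ge0$ let $\mfg(n)$ and $\wt\mfg(n)$ be the sums of the weight spaces with weights in $Q_X-\al_{i_1}-\dots-\al_{i_n}$, where $i_1,\dots,i_n\notin X$.
The subalgebra $\bigoplus_n\mfg(n)$ is generated by $\mfg(0)$ and the $f_i$, so the cocycle identity gives
\begin{equation}\label{degrees}
\Delta_X(\mfg(n))\subseteq\bigoplus_{m=0}^n\mfg(n-m)\ot\wt\mfg(m).
\end{equation}
For $n\ge2$ let $\kappa_n:\mfg(n)\to\mfg(n-1)\ot\mfg(1)$ be the component $m=1$ followed by $\id\ot z$.
The term with $r_X$ does not contribute to it.
The standard cobracket on $\mfn^-$ is dual to the bracket of $\mfn^+$ \cite{Dr87}, so $\kappa_n$ is a nonzero multiple of the transpose of the bracket $\om\mfg(n-1)\ot\om\mfg(1)\to\om\mfg(n)$.
This bracket is surjective, hence $\kappa_n$ is injective.

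\emph{Step 3: contraction along $D$.}
The space $Z=\wt\mfg(1)\oplus\wt\mfg(0)\oplus\theta\wt\mfg(1)$ is finite-dimensional.
By Lemma \ref{lem:vertex} (iv) it embeds in a finite-dimensional quotient $T$ of the $\mfg^\theta$-module $\wt\mfg$.
The \emph{$D$-degree} of a weight is the sum of its coefficients at the nodes of $D$.
It is reversed by $\theta$.
Let $\mfg^{[d]}$ and $\wt\mfg^{[d]}$ be the sums of the weight spaces of $D$-degree $-d,-d+2,\dots,d$, understood as zero if $d<0$.
Let $T^{[d]}$ be the image of $\wt\mfg^{[d]}$ in $T$ and put
\[
\mfc=\bigoplus_{d\ge0}(\mfg^{[d]})^\theta/(\mfg^{[d-2]})^\theta,\qquad N=\bigoplus_{d\ge0}T^{[d]}/T^{[d-2]} .
\]
Then $\mfc$ is a graded Lie algebra and $N$ is a $\mfc$-module of dimension at most $2\dim T$.
Taking the component of $D$-degree $-d$ in the $d$-th summand embeds $\mfc$ in $\mfg$.
The image contains $\mfg_X$ and all $b_i$, so it suffices to find a parabolic filtration of $\mfc$.

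For weight vectors $y\in\mfg(n)$ and $v\in\wt\mfg(m)$ of $D$-degree $-d$, write $y^+\in\mfc$ and $v^-\in N$ for the classes of $y+\theta y$ and $v-\theta v$ in the $d$-th summand.
Then $\mfc=\bigoplus_n\mfg(n)^+$, we have $\mfg(0)^+=\mfg_X$, and $y\mapsto y^+$ is injective on $\mfg(n)$ for $n\ge1$.
By \eqref{delta:X} and \eqref{degrees}, $\delta$ respects the filtrations by $d$.
It induces a cocycle $\mfc\to\mfc\ot N$ given by
\begin{equation}\label{delta:c}
y^+\mapsto\sum_k y_k^+\ot v_k^-\qquad\text{if}\quad\Delta_X(y)=\sum_ky_k\ot v_k .
\end{equation}

\emph{Step 4: the conditions of Proposition \ref{prop:criterion}.}
Put $\mfc_{\le n}=\bigoplus_{m\le n}\mfg(m)^+$ and let $\mfi_1$ be the annihilator of $N$.
No quotient is taken in the summands $d=0,1$.
Hence $Z$ embeds in $N$, and $\mfc_{\le1}$ acts on $\wt\mfg(0)$, with values in $Z$, as it does in $\wt\mfg$.
So an element of $\mfi_1\cap\mfc_{\le1}$ comes from an element of $\mfg_X+(1+\theta)\mfg(1)$ commuting with $\mfg(0)$.
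Now $\mfg(1)$ is the sum of the nontrivial simple $\mfg(0)$-modules generated by the $f_i$ with $i\notin X$, and $\mfg_X$ is semisimple.
The element therefore vanishes, which is condition (i).

Since $Z$ embeds in $N$, there is a linear map $\pi:N\to\mfg(1)$ which vanishes on $\wt\mfg(0)$ and satisfies $\pi(v^-)=z(v)$ for $v\in\wt\mfg(1)$.
By \eqref{degrees} and \eqref{delta:c} we have $\partial(\mfc_{\le n})\subseteq\mfc_{\le n-1}\ot\mfg(1)$ for $n\ge1$.
For $n\ge2$ the induced map $\mfc_{\le n}/\mfc_{\le n-1}\to(\mfc_{\le n-1}/\mfc_{\le n-2})\ot\mfg(1)$ is the injective map $\kappa_n$.
This is condition (ii).
\end{proof}

\begin{rmk}
Some restriction on $\tau$ is necessary.
If $X=\emptyset$ and $\tau$ swaps two copies of the $E_{10}$ diagram, then $\mfg^\theta$ is the infinite-dimensional simple Lie algebra $E_{10}$.\fin
\end{rmk}

\section{Representations of $\mfk$}\label{sec:reps}

In this section $(\mfi_n)$ is the filtration given by Theorem \ref{thrm:split} or Theorem \ref{thrm:GSat}.

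\subsection{Faithful towers of indecomposable modules}

The following is a counterpart of \cite[Thm.~B]{KKLN22} which includes indefinite type.

\begin{thrm}\label{thrm:tower}
Let $A$ be indecomposable and not of finite type, and let $\Psi$ be a finite-dimensional simple $\mfk$-module.
There is a sequence of surjections $\cdots\to\Psi_2\to\Psi_1\to\Psi_0=\Psi$ of finite-dimensional $\mfk$-modules such that
\begin{enumerate}
\item each $\Psi_n$ has a unique maximal submodule, with quotient $\Psi$;
\item all composition factors of the $\Psi_n$ are annihilated by $\mfi_1\cap\operatorname{Ann}(\Psi)$;
\item $\varprojlim\Psi_n$ is a faithful $\mfk$-module.
\end{enumerate}
In particular the finite-dimensional $\mfk$-modules are not all completely reducible.
\end{thrm}

\begin{proof}
Put $M_n=\mfk/\mfi_n$, $\overline M_n=\bigoplus_{m<n}\mfi_m/\mfi_{m+1}$ and $G_n=M_n\ot\overline M_n^{\,*}\ot\Psi$.
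The modules $M_n$ and $\overline M_n$ have the same composition factors, and $\mfi_1$ annihilates $\overline M_n$.
Let $\mathcal A_n$ be the image of $U(\mfk)$ in $\End(\Psi\oplus G_1\oplus\dots\oplus G_n)$, and let $\Psi_n$ be the projective cover of $\Psi$ over this finite-dimensional algebra.
Projectivity gives the surjections, and (i) holds by construction.
Every simple $\mathcal A_n$-module occurs in its defining faithful module, which gives (ii).

Let $\mfj$ be the ideal of those elements of $\mfi_1$ which annihilate every $\Psi_n$.
It acts trivially on $\overline M_n^{\,*}\ot\Psi$.
Writing a superscript for invariants, we get
\[
G_n/G_n^{\,\mfj}=(M_n/M_n^{\,\mfj})\ot\overline M_n^{\,*}\ot\Psi .
\]
Every homomorphism $\Psi_n\to G_n$ has its image in $G_n^{\,\mfj}$.
By projectivity $\Hom(\Psi_n,G_n/G_n^{\,\mfj})=0$, so $\Psi$ is not a composition factor of $G_n/G_n^{\,\mfj}$.
If $M_n/M_n^{\,\mfj}$ had a composition factor $Y$, then $G_n/G_n^{\,\mfj}$ would have the subquotient $Y\ot Y^*\ot\Psi$, which contains $\Psi$.
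Hence $M_n=M_n^{\,\mfj}$ for all $n$, that is, $[\mfj,\mfk]\subseteq\bigcap_n\mfi_n=0$.
Each element of $\mfj$ thus spans an ideal, and $\mfj=0$ by Lemma \ref{lem:ideals}.
The annihilator of $\varprojlim\Psi_n$ therefore meets $\mfi_1$ trivially.
So it is finite-dimensional, and it vanishes by the same lemma.
\end{proof}

For the gravitino of $K(E_{10})$, all composition factors of the tower are simple modules over the semisimple Lie algebra $\mfs$ of Example \ref{ex:E10}.

\subsection{Restrictions of highest weight modules}

Let $X=\emptyset$.
Let $L=L(\la)$ be the simple $\mfg$-module with highest weight vector $v_\la$, where the $\la_i=\la(h_i)$ are nonnegative integers.
By \cite[Cor.~10.4]{Ka90},
\begin{equation}\label{L:pres}
L\cong U(\mfn^-)\Big/\sum_iU(\mfn^-)f_i^{\la_i+1}.
\end{equation}
Give $v_\la$ depth $0$ and let $L_{\le n}$ be the part of depth at most $n$.
By induction $L_{\le n}$ is spanned by the vectors $b_{i_1}\cdots b_{i_m}v_\la$ with $m\le n$.

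\begin{thrm}\label{thrm:hw}
Let $A$ be symmetrizable and $\mfk=\mfk_\ga(\emptyset,\id)$.
There are $\mfk$-submodules $L=L^0\supseteq L^1\supseteq\cdots$ of finite codimension such that
\[
\mfi_mL^n\subseteq L^{m+n},\qquad L^{n+1}\cap L_{\le n}=0\qquad(m,n\ge0).
\]
Thus $L$ embeds in $\varprojlim L/L^n$.
If $L$ is infinite-dimensional, it has no simple $\mfk$-submodule.
\end{thrm}

\begin{proof}
In the setting of Lemma \ref{lem:cover} choose a dominant integral weight $\la'$ with $\sum_{k\in I_i}\la'_k=\la_i$.
By \eqref{L:pres} the vector $v_{\la'}$ generates a copy of $L$ under $\mfg$.
So in constructing the $L^n$ we may assume that $A$ is simply laced.
We use the notation of Section \ref{sec:split} and regard $\la$ as an element of $H$ with $(\al_i|\la)=\la_i$.

\emph{Step 1: a presentation of $L$.}
Let $P_i$ be the characteristic polynomial of $b_i$ on the $\mathfrak{sl}_2$-module $\K[f_i]v_\la$.
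Its roots are $(\la_i-2k)\sqrt{-\ga_i}$ for $0\le k\le\la_i$.
The module $U(\mfk)/\sum_iU(\mfk)P_i(b_i)$ maps onto $L$.
Filter it by the length of words in the $b_i$.
By \eqref{rel2} the associated graded module is a quotient of \eqref{L:pres}.
Comparing dimensions in each degree, the map onto $L$ is an isomorphism.

Let $\mfk$ act on $C$ by $b_i\cdot c=\frac12(c_ic-(-1)^{\la_i}cc_i)$.
This is an action because $c_i\mapsto(-1)^{\la_i}c_i$ is an automorphism of $C$.
The vector $1$ is annihilated by $b_i$ if $\la_i$ is even and by $b_i^2+\ga_i$ if $\la_i$ is odd, hence by $P_i(b_i)$.
We obtain a homomorphism $L\to C$ with $v_\la\mapsto1$.
Its kernel $L^1$ contains $\mfi_1L$ and meets $L_{\le0}$ trivially.

\emph{Step 2: a connection.}
For $v\in L$ and $x\ot w\in\mfk\ot N$ put $(x\ot w)v=xv\ot w$.
Since $\delta$ is a cocycle, the formula $x\cdot(v,\xi)=(xv,\,x\cdot\xi+\delta(x)v)$ makes $L\oplus(L\ot N)$ a $\mfk$-module.
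For $v\in\K[f_i]v_\la$ of weight $\mu$ put $\nabla^{(i)}(v)=-v\ot\mu+e_iv\ot p_i$.
By \eqref{N:rank1},
\begin{align*}
\nabla^{(i)}(b_iv)-b_i\cdot\nabla^{(i)}(v)&=(f_i+\ga_ie_i)v\ot\al_i-2\ga_ie_iv\ot\al_i+\big([e_i,b_i]-(\al_i|\mu)\big)v\ot p_i\\
&=b_iv\ot\al_i .
\end{align*}
So $v\mapsto(v,\nabla^{(i)}(v))$ commutes with $b_i$, and $P_i(b_i)$ annihilates $(v_\la,-v_\la\ot\la)$.
By Step 1 there is a linear map $\nabla:L\to L\ot N$ with
\begin{equation}\label{nabla}
\nabla(v_\la)=-v_\la\ot\la,\qquad\nabla(xv)=x\cdot\nabla(v)+\delta(x)v .
\end{equation}

Let $\nabla_m$ be its component in $L\ot N_m$.
If $\ga=0$, induction on depth using \eqref{nabla} and \eqref{N:rank1} gives $\nabla_0(v)=-v\ot\mu$ and $\nabla_1(v)=\sum_je_jv\ot p_j$ for $v$ of weight $\mu$.
For general $\ga$, let $v\in L_{\le n}$ have component $\bar v$ in depth $n$.
The grading argument of Lemma \ref{lem:leading} shows that $\nabla_1(v)\in L_{\le n-1}\ot N_1$, with component $\sum_je_j\bar v\ot p_j$ in depth $n-1$.

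\emph{Step 3: the filtration.}
Put $L^{n+1}=\{v\in L^n\mid\nabla(v)\in L^n\ot N\}$ for $n\ge1$.
By \eqref{nabla} these are submodules of finite codimension.
We prove $\mfi_mL^n\subseteq L^{m+n}$ by induction on $m+n$, and may assume $m\ge1$ and $m+n\ge2$.
Let $x\in\mfi_m$ and $v\in L^n$, and put $L^{-1}=L$.
Then $xv\in L^{m+n-1}$ and, as $x$ annihilates $N$,
\[
\nabla(xv)\in(\mfi_mL^{n-1}+\mfi_{m-1}L^n)\ot N\subseteq L^{m+n-1}\ot N .
\]
Hence $xv\in L^{m+n}$.

Next let $n\ge1$, suppose $L^n\cap L_{\le n-1}=0$ and take $v\in L^{n+1}\cap L_{\le n}$.
Then $\nabla_1(v)=0$, so all $e_j$ annihilate $\bar v$.
Since $L$ is simple, $\bar v=0$.
Thus $v\in L^n\cap L_{\le n-1}=0$.

Finally, a simple $\mfk$-submodule meets some $L^n$ trivially and is therefore finite-dimensional.
A leading term of maximal depth among its elements is annihilated by all $f_i$.
It generates a $\mfg$-submodule of bounded depth, which forces $\dim L<\infty$.
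\end{proof}

\appendix

\section{Computations with the Serre relations}\label{appendix}

Here $A$ is simply laced.
The first lemma is a special case of \cite[App.~A]{RV20}.

\begin{lemma}\label{lem:Serre}
The relations \eqref{rel2} hold.
\end{lemma}

\begin{proof}
If $i\in X$ then $\ad(f_i)$ commutes with $\theta$ and the claim is the Serre relation.
Let $i\notin X$ and $y=[f_i,f_j]$.
Put $\varepsilon=1$ if $j\in X$ and $\varepsilon=\ga_j$ otherwise.
For $j\notin X$ the brackets $[\theta(f_i),f_j]$ and $[f_i,\theta(f_j)]$ vanish, as their weights have coefficients of both signs.
So in both cases $[b_i,b_j]=y+\varepsilon\ga_i\theta(y)$, which settles $a_{ij}=0$.

For $a_{ij}=-1$ we get $\ad(b_i)^2(b_j)=\ga_i(u+\varepsilon\zeta_i\theta(u))$, where $u=[\theta(f_i),y]$ has weight $w_X(\al_i)-\al_i-\al_j$.
If $j\in X$, this weight is a nonnegative combination of simple roots in $X$, and it is nonzero by \eqref{GSat}.
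Hence $u=\theta(u)\in\mfn_X^+$.
If $j\notin X$, the weight has coefficients of both signs unless $w_X(\al_i)=\al_i$.
In that case $\zeta_i=1$, $\theta(f_i)=-e_i$ and $u=-f_j$.
\end{proof}

Now let $X=\emptyset$.
By Proposition \ref{prop:pres} the defining relations are $[b_i,b_j]=0$ for $a_{ij}=0$ and $[b_i,[b_i,b_j]]=-\ga_ib_j$ for $a_{ij}=-1$.

\begin{lemma}\label{lem:spin}
The assignments \eqref{spin} define homomorphisms.
\end{lemma}

\begin{proof}
For $\al\in H$ put $x_\al=\frac12-\al(\al|\cdot)\in\End(H)$, so that $x_{\al_i}=s_i-\frac12$ and $x_{-\al}=x_\al$.
Then $x_\al$ and $x_\beta$ commute if $(\al|\beta)=0$, and $x_\al x_\beta+x_\beta x_\al=x_{\al\mp\beta}$ if $(\al|\beta)=\pm1$.
This settles $a_{ij}=0$.
For $a_{ij}=-1$ we get $[\rho'(b_i),\rho'(b_j)]=x_{\al_i+\al_j}\ot c_ic_j$, and a further bracket with $\rho'(b_i)$ gives $x_{\al_j}\ot c_i^2c_j=-\ga_i\rho'(b_j)$.
For $\rho$ replace every $x_\al$ by $\frac12$.
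\end{proof}

\begin{lemma}\label{lem:cocycle}
The assignment \eqref{delta} extends to a cocycle.
\end{lemma}

\begin{proof}
It extends to a cocycle on the free Lie algebra, and we must check that this vanishes on the defining relations.
If $a_{ij}=0$ then $b_i\cdot(b_j\ot\al_j)=0=b_j\cdot(b_i\ot\al_i)$ by \eqref{N:rank1}.

Let $a_{ij}=-1$ and put $b_{ij}=[b_i,b_j]$ and $p_{ij}=(\al_i+\al_j)\ot c_ic_j$.
In $N$ we have $b_i\cdot p_j=p_{ij}=-b_j\cdot p_i$, and therefore $b_{ij}\cdot\al_i=b_i\cdot p_j+2b_j\cdot p_i=-p_{ij}$.
Together with \eqref{N:rank1} this gives
\begin{align*}
\delta(b_{ij})&=b_{ij}\ot(\al_i+\al_j)+b_j\ot p_i-b_i\ot p_j,\\
b_i\cdot\delta(b_{ij})&=\ga_ib_j\ot(\al_i-\al_j)-b_i\ot p_{ij},\\
b_{ij}\cdot\delta(b_i)&=\ga_ib_j\ot\al_i-b_i\ot p_{ij}.
\end{align*}
Subtracting the last line from the second, $\delta[b_i,b_{ij}]=-\ga_ib_j\ot\al_j=-\ga_i\delta(b_j)$.
\end{proof}

\end{document}
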